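\documentclass[11pt,reqno]{article}
\usepackage{fullpage,enumerate,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumptions}
\newtheorem{problem}[thm]{Open Problem}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the characterisation of the Gaussian free field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Berestycki, Powell and Ray that conformal invariance and a domain Markov property determine the planar Gaussian free field up to a constant factor. The proof obtains the Gaussian integration by parts formula directly from the Markov property in small discs, and uses two moments instead of four.
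\end{abstract}

\section{Introduction}

\subsection{Setup and main result}

The \textbf{Gaussian free field} (GFF) is to random surfaces what Brownian motion is to random paths. In the plane it describes the fluctuations of domino tilings \cite{Kenyon} and of gradient interface models \cite{NS}, and Liouville quantum gravity is built from it \cite{DS}. Berestycki, Powell and Ray \cite{BPR} showed that two of its properties, conformal invariance and the domain Markov property, single it out. Their proof and the later ones go through estimates on two- and four-point functions and the construction of auxiliary continuous processes. Here we give a proof that needs neither.

We work in the framework of \cite{BPR}. A \emph{domain} is a simply connected open set $D\subsetneq\C$. We write $B_z(r)$ for the open disc of centre $z$ and radius $r$, and $\D=B_0(1)$. The elements of $C_c^\infty(D)$ are called \textbf{test functions}; they are real-valued and are extended by zero to $\C$. A sequence of test functions converges if the supports stay in one compact subset of $D$ and the derivatives of every order converge uniformly. We write $(\phi,\psi)=\int\phi\psi$, use the same notation for the action of a distribution, and call $\int\phi$ the \emph{mass} of $\phi$.

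For each domain $D$ we are given the law $\Gamma^D$ of a real stochastic process $((h^D,\phi))_{\phi\in C_c^\infty(D)}$. The process is linear: for any fixed $\lambda,\mu,\phi,\psi$ we have $(h^D,\lambda\phi+\mu\psi)=\lambda(h^D,\phi)+\mu(h^D,\psi)$ almost surely.

\begin{assumption}\label{ass}
The following hold for every domain $D$.
\begin{enumerate}[(i)]
\item \textbf{(Moments, stochastic continuity.)} Each $(h^D,\phi)$ is centred and square integrable, and the bilinear form $(\phi,\psi)\mapsto\E[(h^D,\phi)(h^D,\psi)]$ is continuous.

\item \textbf{(Dirichlet boundary conditions.)} $\operatorname{Var}(h^\D,f_n)\to0$ whenever the $f_n\in C_c^\infty(\D)$ are nonnegative, radially symmetric, of bounded mass, and have supports that eventually avoid any given compact subset of $\D$.

\item \textbf{(Conformal invariance.)} For every conformal bijection $\Phi:D\to D'$, the process
\[
\big(h^{D'},\,|(\Phi^{-1})'|^2\,(\phi\circ\Phi^{-1})\big),\qquad\phi\in C_c^\infty(D),
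\]
has law $\Gamma^D$.

\item \textbf{(Domain Markov property.)} For every Jordan domain $D'\subset D$, we have $h^D=h_D^{D'}+\varphi_D^{D'}$ for two independent linear processes indexed by $C_c^\infty(D)$, such that:
\begin{itemize}
\item on $C_c^\infty(D')$, the process $\varphi_D^{D'}$ is a.s.\ given by integration against a harmonic function in $D'$;
\item on $C_c^\infty(D')$, the process $h_D^{D'}$ has law $\Gamma^{D'}$;
\item $(h_D^{D'},\phi)=0$ a.s.\ for each $\phi$ supported in $D\setminus D'$.
\end{itemize}
\end{enumerate}
\end{assumption}

These are the assumptions of \cite{BPR}, except that there (i) also requires $\E[(h^D,\phi)^4]<\infty$.

\begin{defn}
Let $G^D$ be the Dirichlet Green's function of $D$, normalised by $-\Delta G^D(\cdot,w)=\delta_w$. The zero boundary GFF $h^D_{\mathrm{GFF}}$ is the centred Gaussian process indexed by $C_c^\infty(D)$ with covariance $\iint G^D(z,w)\phi(z)\psi(w)\,dz\,dw$.
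\end{defn}

We prove the following statement, which contains the main result of \cite{BPR} (Theorem 1.6 there).

\begin{thm}\label{thm:main}
Under Assumptions \ref{ass}, there is a constant $\alpha\ge0$ such that, for every domain $D$, the processes $h^D$ and $\alpha h^D_{\mathrm{GFF}}$ have the same law.
\end{thm}

\subsection{Role of the assumptions}

The Markov property is used once, in Lemma \ref{lem:local}, for a single disc. In particular we do not need the decomposition in (iv) to be unique, and we never iterate it. The boundary condition is also used once, in Section \ref{sec:ibp}, to show that a deterministic harmonic function vanishes.

In \cite{BPR} the fourth moment serves to exclude jumps, through Kolmogorov's criterion. Here scaling does this work: a disc of radius $\eps$ affects $(h^D,\phi)$ only at order $\eps^2$, and a first order expansion is enough. This is why two moments suffice, with all the other assumptions unchanged. Whether they do was asked in \cite[Section 6]{BPR}.

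\subsection{Earlier work}

The proof in \cite{BPR} constructs circle averages, bounds the two- and four-point functions, and identifies the former with the Green's function. Gaussianity then comes from the Dubins--Schwarz theorem, applied to harmonic averages along a family of analytic domains. The same authors later showed that $1+\eps$ moments suffice under a different formulation of the boundary condition \cite{BPR2}, by proving that fourth moments exist and then applying \cite{BPR}.

The simplest previous proof that we know of is due to Aru and Powell \cite{AP}. It works in all dimensions and replaces conformal invariance by scaling. It also identifies the covariance first and bounds the four-point function, and then shows that the radial processes attached to the spherical harmonics are continuous and jointly Gaussian.

The closest in spirit to our proof is that of Aru and Woessner \cite{AW}, who assume only a martingale-type decomposition, together with fourth moment bounds. They resample the field in small balls and show that the resulting dynamics converge to the stochastic heat equation. The idea that the Markov property in small balls produces the Laplacian, and can give the covariance and Gaussianity together, is already in their paper. Proposition \ref{prop:laplace} below can be viewed as a static counterpart of their convergence theorem. We do not try to match the generality of \cite{BPR2,AP,AW}.

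The method we use is Stein's \cite{Stein}, in the characteristic function form due to Tikhomirov \cite{Tikhomirov}. The use of two nested neighbourhoods is standard in normal approximation under local dependence; see \cite{CS}. The test functions of Section \ref{sec:ibp} are those used in \cite[Lemma 1.4]{BPR} to prove uniqueness of the Markov decomposition. No result from any of these papers is used.

\subsection{Outline}

It is enough to study $h=h^\D$. Fix a test function $\phi$, let $X=(h,\phi)$, and consider the deterministic distribution given formally by $u(z)=\E[h(z)e^{iX}]$. The Laplacian of $h$ in a small disc does not see the harmonic part of the Markov decomposition, so it is independent of the field outside the disc. It is therefore correlated with $e^{iX}$ only through the small contribution of that disc to $X$. Expanding in this contribution gives, in Section \ref{sec:laplace}, the Poisson equation
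\[
-\Delta u=ia\,\E[e^{iX}]\,\phi
\]
for a real constant $a$. In Section \ref{sec:ibp} we solve this equation using the boundary condition. In Section \ref{sec:concl} we test the solution against $\phi$ and obtain the differential equation for a Gaussian characteristic function. Section \ref{sec:open} discusses what remains open.

We use the following textbook facts; see \cite[Section 2.2]{Evans} and \cite[Chapters 2--4]{Hormander}.
\begin{itemize}
\item If $N=\frac1{2\pi}\log|\cdot|$ and $\phi\in C_c^\infty(\C)$, then $N*\phi$ is smooth and $\Delta(N*\phi)=\phi$.
\item If $\phi\in C_c^\infty(\D)$, then $G\phi:=\int G^\D(\cdot,w)\phi(w)\,dw$ satisfies $-\Delta G\phi=\phi$ and tends to $0$ uniformly at $\partial\D$. Green's functions are conformally invariant.
\item The mollifications of a distribution converge to it in the sense of distributions.
\item (Weyl's lemma.) A distribution whose Laplacian is zero is a harmonic function.
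\end{itemize}

\section{The Laplacian of the field}\label{sec:laplace}

From now on $h=h^\D$, and $\|\cdot\|$ is the norm of $L^2(\mathbb P)$. By (i), the map $\psi\mapsto(h,\psi)$ is continuous from $C_c^\infty(\D)$ to $L^2(\mathbb P)$. Hence, for each $\phi\in C_c^\infty(\D)$, the formula
\begin{equation}\label{eq:u}
(u_\phi,\psi):=\E\big[(h,\psi)\,e^{i(h,\phi)}\big],\qquad\psi\in C_c^\infty(\D),
\end{equation}
defines a complex-valued distribution $u_\phi$ on $\D$. The main step of the proof is to compute its Laplacian.

\begin{prop}\label{prop:laplace}
There is a constant $a\in\R$ such that, for every $\phi\in C_c^\infty(\D)$,
\[
-\Delta u_\phi=ia\,\E[e^{i(h,\phi)}]\,\phi .
\]
\end{prop}

\subsection{Independence and scaling}

For $B_z(\eps)\subset\D$ and $f\in C_c^\infty(\D)$, set
\[
\xi_{z,\eps}(f):=\Big(h,\ \Delta\big[f\big(\tfrac{\cdot-z}{\eps}\big)\big]\Big)=\Big(h,\ \eps^{-2}(\Delta f)\big(\tfrac{\cdot-z}{\eps}\big)\Big),\qquad\xi(f):=(h,\Delta f).
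\]

\begin{lemma}\label{lem:local}
Let $z\in\D$, $0<\eps<1-|z|$ and $B=B_z(\eps)$.
\begin{enumerate}[(a)]
\item If $\psi\in C_c^\infty(\D)$ vanishes in $B$, then $(h,\psi)$ is independent of the family $((h,\Delta g))_{g\in C_c^\infty(B)}$.
\item The processes $\xi_{z,\eps}$ and $\xi$, indexed by $C_c^\infty(\D)$, have the same law.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $h=h_\D^B+\varphi_\D^B$ as in (iv). If $g\in C_c^\infty(B)$, then $\Delta g$ integrates to zero against every harmonic function in $B$, so
\begin{equation}\label{eq:kill}
(h,\Delta g)=(h_\D^B,\Delta g)\quad\text{a.s.}
\end{equation}
If $\psi$ vanishes in $B$, then it is supported in $\D\setminus B$, so $(h,\psi)=(\varphi_\D^B,\psi)$ a.s. Since $h_\D^B$ and $\varphi_\D^B$ are independent, this proves (a).

By \eqref{eq:kill}, we may replace $h$ by $h_\D^B$ in the definition of $\xi_{z,\eps}$. On $C_c^\infty(B)$ this process has law $\Gamma^B$, so (b) follows from (iii) with $\Phi(w)=z+\eps w$.
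\end{proof}

\subsection{Removing a small disc}

To apply Lemma \ref{lem:local} to $(h,\phi)$, we write $\phi$ near a given point as the Laplacian of a test function with small support. Fix $\chi\in C_c^\infty(\D)$ equal to $1$ in $B_0(1/2)$, and let $F=\chi\cdot(N*\chi)\in C_c^\infty(\D)$.

\begin{lemma}\label{lem:F}
Let $\phi\in C_c^\infty(\D)$. There is a continuous map $(z,\eps)\mapsto F_{z,\eps}$ from $\overline\D\times[0,1]$ to $C_c^\infty(\D)$ such that $F_{z,0}=\phi(z)F$ and
\begin{equation}\label{eq:F}
(\Delta F_{z,\eps})(w)=\phi(z+\eps w)\qquad\text{for }|w|<1/2 .
\end{equation}
\end{lemma}

\begin{proof}
Take
\[
F_{z,\eps}(w)=\chi(w)\int N(y)\,\chi(w-y)\,\phi\big(z+\eps(w-y)\big)\,dy .
\]
This vanishes for $w$ outside the support of $\chi$. It is jointly smooth in $(z,\eps,w)$, by differentiation under the integral, since $N$ is locally integrable. This gives the continuity, and clearly $F_{z,0}=\phi(z)F$. In $B_0(1/2)$ we have $\chi=1$, so there $F_{z,\eps}$ agrees with $N*(\chi\,\phi(z+\eps\,\cdot))$, whose Laplacian is $\chi\,\phi(z+\eps\,\cdot)$.
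\end{proof}

\subsection{Proof of Proposition \ref{prop:laplace}}

Fix $\eta\in C_c^\infty(B_0(1/2))$ of mass one, and define
\[
a:=-\E[\xi(\eta)\xi(F)].
\]
This constant does not depend on $\phi$. Now fix $\phi$ and write $X=(h,\phi)$. For $z\in\D$ and $0<\eps<(1-|z|)/2$, consider the mollification of $\Delta u_\phi$ given by
\[
m_\eps(z):=\Big(\Delta u_\phi,\ \eps^{-2}\eta\big(\tfrac{\cdot-z}{\eps}\big)\Big)=\eps^{-2}\,\E\big[\xi_{z,\eps}(\eta)\,e^{iX}\big].
\]
We will show that $m_\eps(z)$ is bounded uniformly in $z$ and $\eps$, and that for each $z$,
\begin{equation}\label{eq:goal}
m_\eps(z)\to-ia\,\phi(z)\,\E[e^{iX}]\qquad\text{as }\eps\to0 .
\end{equation}
Since $m_\eps\to\Delta u_\phi$ in the sense of distributions, the proposition then follows by dominated convergence.

\medskip\noindent\textbf{Step 1: decomposition.} Fix $z$, and for $0<\eps<1-|z|$ set
\[
Z_\eps=\xi_{z,\eps}(\eta),\qquad W_\eps=\xi_{z,\eps}(F_{z,\eps}),\qquad Y_\eps=X-\eps^2W_\eps .
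\]
By linearity, $Y_\eps$ is the field tested against $\phi-(\Delta F_{z,\eps})(\frac{\cdot-z}{\eps})$. By \eqref{eq:F}, this function vanishes in $B_z(\eps/2)$. Both $Z_\eps$ and $W_\eps$ have the form $(h,\Delta g)$, with $g\in C_c^\infty(B_z(\eps/2))$ for the first and $g\in C_c^\infty(B_z(\eps))$ for the second. So, for $\eps<(1-|z|)/2$, Lemma \ref{lem:local}(a) in these two discs gives
\begin{equation}\label{eq:indep}
Z_\eps\text{ is independent of }Y_\eps,\qquad(Z_\eps,W_\eps)\text{ is independent of }Y_{2\eps}.
\end{equation}
By Lemma \ref{lem:local}(b), the pair $(Z_\eps,W_\eps)$ has the law of $(Z,\xi(F_{z,\eps}))$, where $Z:=\xi(\eta)$. By Lemma \ref{lem:F} and (i), the map $(z,\eps)\mapsto\xi(F_{z,\eps})$ is continuous from the compact set $\overline\D\times[0,1]$ to $L^2(\mathbb P)$, and equals $\phi(z)\xi(F)$ at $\eps=0$. Hence there is a constant $C$, independent of $z$ and $\eps$, such that
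\begin{equation}\label{eq:second}
\|W_\eps\|\le C,\qquad\text{and}\qquad\E[Z_\eps W_\eps]\to-a\,\phi(z)\quad\text{as }\eps\to0 .
\end{equation}

\medskip\noindent\textbf{Step 2: expansion.} Since $Z_\eps$ is centred and independent of $Y_\eps$, we have $\E[Z_\eps e^{iY_\eps}]=0$. Therefore
\begin{equation}\label{eq:expand}
m_\eps(z)=\eps^{-2}\,\E\big[Z_\eps(e^{iX}-e^{iY_\eps})\big]=i\,\E[Z_\eps W_\eps V_\eps],\qquad\text{where }V_\eps:=\int_0^1e^{i(X-s\eps^2W_\eps)}\,ds .
\end{equation}
As $|V_\eps|\le1$, we get $|m_\eps(z)|\le C\|Z\|$, which is the uniform bound.

\medskip\noindent\textbf{Step 3: factorisation.} Let $R_\eps=V_\eps-e^{iY_{2\eps}}$. By \eqref{eq:expand} and the second statement in \eqref{eq:indep},
\begin{equation}\label{eq:factor}
m_\eps(z)=i\,\E[Z_\eps W_\eps]\,\E[e^{iY_{2\eps}}]+i\,\E[Z_\eps W_\eps R_\eps].
\end{equation}
By \eqref{eq:second} we have $Y_{2\eps}\to X$ in $L^2(\mathbb P)$, and the first term on the right converges to $-ia\,\phi(z)\,\E[e^{iX}]$.

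For the second term, note that $|R_\eps|\le2$. Also $|R_\eps|\le\eps^2|W_\eps|+4\eps^2|W_{2\eps}|$, so that $\|R_\eps\|\le5C\eps^2$. We apply Cauchy--Schwarz and split according to whether $|Z_\eps|\le1/\eps$. Since $Z_\eps$ has the law of $Z\in L^2(\mathbb P)$, this gives
\[
|\E[Z_\eps W_\eps R_\eps]|\le C\,\|Z_\eps R_\eps\|\le C\Big(5C\eps+2\,\big\|Z\,\mathbf 1_{\{|Z|>1/\eps\}}\big\|\Big)\longrightarrow0 .
\]
This proves \eqref{eq:goal}, and hence the proposition.\qed

\section{Gaussian integration by parts}\label{sec:ibp}

We now solve the equation of Proposition \ref{prop:laplace}.

\begin{prop}\label{prop:ibp}
For all $\phi,\psi\in C_c^\infty(\D)$,
\[
\E\big[(h,\psi)\,e^{i(h,\phi)}\big]=ia\,(\psi,G\phi)\,\E\big[e^{i(h,\phi)}\big].
\]
\end{prop}

\begin{proof}
Fix $\phi$, and let $v=u_\phi-ia\,\E[e^{i(h,\phi)}]\,G\phi$. We must show that $v=0$. By Proposition \ref{prop:laplace} we have $\Delta v=0$, so by Weyl's lemma $v$ is a (complex-valued) harmonic function in $\D$.

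Fix $z\in\D$, and let $\Phi$ be a conformal automorphism of $\D$ with $\Phi(0)=z$. Let $f_n\in C_c^\infty(\D)$ be nonnegative, radially symmetric, of mass one and supported in $\{|w|>1-1/n\}$. Set $g_n=|(\Phi^{-1})'|^2\,(f_n\circ\Phi^{-1})$. By a change of variables and the mean value property of $v\circ\Phi$,
\[
(v,g_n)=(v\circ\Phi,f_n)=v(z)\qquad\text{for every }n .
\]
On the other hand, \eqref{eq:u}, (iii) and (ii) give
\[
|(u_\phi,g_n)|\le\|(h,g_n)\|=\|(h,f_n)\|\to0 .
\]
Also $(G\phi,g_n)=((G\phi)\circ\Phi,f_n)\to0$, because $(G\phi)\circ\Phi$ tends to $0$ uniformly at $\partial\D$. Thus $(v,g_n)\to0$, and so $v(z)=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:concl}

Let $\phi\in C_c^\infty(\D)$, and let $\theta(t)=\E[e^{it(h,\phi)}]$ for $t\in\R$. Applying Proposition \ref{prop:ibp} with $t\phi$ in place of $\phi$ and $\phi$ in place of $\psi$, we find
\[
\theta'(t)=i\,\E\big[(h,\phi)\,e^{i(h,t\phi)}\big]=-a\,t\,(\phi,G\phi)\,\theta(t).
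\]
Since $\theta(0)=1$, it follows that
\[
\theta(t)=\exp\big(-\tfrac12\,a\,t^2\,(\phi,G\phi)\big).
\]
As $|\theta|\le1$ and $(\phi,G\phi)>0$ for $\phi\ne0$, we must have $a\ge0$. With $\alpha=\sqrt a$, we have shown that $(h,\phi)$ has the law of $\alpha(h^\D_{\mathrm{GFF}},\phi)$ for every test function $\phi$. Both processes are linear, so their finite-dimensional distributions have the same characteristic functions. This proves the theorem for $D=\D$.

For a general domain $D$, apply (iii) to a Riemann map from $D$ to $\D$. By conformal invariance of the Green's function, the GFF transforms by the same rule. Hence $h^D$ has the law of $\alpha h^D_{\mathrm{GFF}}$, with the same $\alpha$.\qed

\section{Open problems}\label{sec:open}

The proof above does not settle the following question, which goes back to \cite[Section 6]{BPR}; see also \cite{BPR2}.

\begin{problem}
Does Theorem \ref{thm:main} hold with no moment assumption, if the continuity in (i) and the convergence in (ii) are understood in probability?
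\end{problem}

Any proof would have to use the boundary condition earlier than we do. Indeed, consider Cauchy white noise, for which $\E[e^{i(h^D,\phi)}]=\exp(-\int|\phi|)$. It is continuous in probability and satisfies (iii). It also satisfies (iv), with the two summands being the restrictions of the noise to $D'$ and to $D\setminus D'$. So Lemma \ref{lem:local} holds for this non-Gaussian field. Without moments it is excluded only by (ii), since $(h^\D,f_n)$ is a standard Cauchy variable for every nonnegative $f_n$ of mass one.

\end{document}
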